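\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}_\lambda}
\newcommand{\cS}{\mathcal{S}_\lambda}
\newcommand{\cD}{\mathcal{D}_\lambda}

\begin{document}

\title{Short proofs of the Proctor--Willis theorems on convex sets of
Demazure tableaux and flagged Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\lambda$ be a partition and let $\pi$ be a
$\lambda$-permutation. Proctor and Willis proved that the Demazure tableaux
for $(\lambda,\pi)$ form a convex set exactly when $\pi$ avoids $312$
blockwise, and that they then form a principal ideal. From this they
determined all coincidences between Demazure characters and generating
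functions for row bounded tableaux, and they showed that a parabolic Catalan
number counts the flagged Schur functions of shape $\lambda$. We give short
proofs of these theorems for every $\lambda$, starting from the definitions.
The proofs rest on one restatement of the avoidance condition: whenever two
values are adjacent in a row of the key of $\pi$, the column of the western
one contains every integer between them.
\end{abstract}

\noindent\textbf{Keywords.} Demazure character, Right key, Flagged Schur
function, Pattern avoidance, Parabolic Catalan number

\medskip\noindent\textbf{MSC Codes.} 05E05, 05E10, 05A05

\section{Introduction}

Familiarity with semistandard tableaux is the only prerequisite for this
note. No proof below depends on a cited result.

Fix a partition $\lambda$ with at most $n$ parts. Two families of polynomials
arise by summing weight monomials over some of the tableaux of shape
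$\lambda$. Bounding the values in row $i$ by $\beta_i$ gives a set
$\cS(\beta)$. Its sum is a flagged Schur function when $\beta$ is weakly
increasing. Bounding the right key by the key $Y_\lambda(\pi)$ of a
permutation gives a set $\cD(\pi)$. Lascoux and Sch\"utzenberger \cite{LS}
showed that its sum is a Demazure character. Equalities between polynomials
from the two families were found by Reiner and Shimozono \cite{RS} and by
Postnikov and Stanley \cite{PS}.

Proctor and Willis \cite{PW2} explained these equalities at the level of
tableaux. Their paper has four main results, and we reprove all four. If
$\pi$ is $\lambda$-312-avoiding, then $\cD(\pi)$ consists of all tableaux
weakly below $Y_\lambda(\pi)$ (Theorem \ref{suff}). If $\cD(\pi)$ is convex,
then $\pi$ is $\lambda$-312-avoiding (Theorem \ref{nec}). The equalities
$\cS(\beta)=\cD(\pi)$ can be listed explicitly (Theorem \ref{sets}). Every
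equality between the corresponding polynomials comes from one of these
(Theorem \ref{polys}). Their count of flagged Schur functions follows
(Corollary \ref{count}).

The simplification comes from reading the avoidance condition along the rows
of the key. Call a tableau \emph{seamless} if, for any two values adjacent in
a row, the column of the western value contains both of them and all integers
between them. A count shows that the seamless tableaux are the keys of the
$\lambda$-312-avoiding permutations. Each column of such a key is as large as
a certain flag of row bounds allows, and passing to the right key respects
flags. This gives sufficiency. For necessity we let a parameter run from one
of the two adjacent values to the other, which traces a line segment between
two keys.

Sections 2 and 3 contain the definitions, and Section 4 the restatement of
avoidance. The convexity criterion is proved in Sections 5 and 6, and the
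coincidence theorems in Sections 7 and 8. Section 9 compares these proofs
with earlier ones and says which ideas are borrowed. The counts are in
Section 10.

\section{Tuples, tableaux, keys, row bounds}

Our terminology and notation follow \cite{PW2}. Intervals consist of
integers, $[a,b]$ is empty when $a>b$, and $[n]:=[1,n]$. Fix $n\geq1$ and a
partition $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$.

The \emph{carrels} are the maximal intervals of indices on which $\lambda_i$
is constant. Write them as $(q_{h-1},q_h]$, where
$0=q_0<q_1<\dots<q_{r+1}=n$, and set $R:=\{q_1,\dots,q_r\}$. A \emph{tuple}
is an element $\beta$ of $[n]^n$. Its entries on the $h^{th}$ carrel form its
$h^{th}$ \emph{cohort}. It is \emph{upper} if $\beta_i\geq i$ for all $i$, a
\emph{flag} if it weakly increases, and \emph{$\lambda$-increasing} if it
strictly increases on each carrel. Tuples are compared entrywise. The least
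flag weakly above $\beta$ is $\Phi(\beta)$, where
$\Phi(\beta)_i:=\max\{\beta_1,\dots,\beta_i\}$.

A \emph{$\lambda$-permutation} is a $\lambda$-increasing permutation $\pi$ of
$[n]$. Set $B_h:=\{\pi_1,\dots,\pi_{q_h}\}$. We say that $\pi$ is
\emph{$\lambda$-312-avoiding} if there are no $h\in[r-1]$ and $b<c<a$ such
that
\begin{equation}\label{pattern}
a\in B_h,\qquad b\in B_{h+1}\setminus B_h,\qquad c\notin B_{h+1}.
\end{equation}
The number of such $\pi$ is the \emph{parabolic Catalan number} $C_n^R$.

The shape $\lambda$ has column lengths $\zeta_1\geq\zeta_2\geq\cdots$, and
its box in column $j$ and row $i$ is $(j,i)$. A \emph{tableau} $T$ fills
these boxes with values $T_j(i)\in[n]$ that weakly increase to the east and
strictly increase to the south. We write $T_j$ for the set of values in
column $j$. Fillings are compared box by box. The tableaux form a poset
$\cT\subseteq\mathbb{Z}^{|\lambda|}$, with principal ideals
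$[T]:=\{U\in\cT:U\leq T\}$. Its minimum $T^0$ has $T^0_j(i)=i$.

A subset of $\mathbb{Z}^{|\lambda|}$ is \emph{convex} if it contains each
lattice point of each segment joining two of its points. It is a
\emph{convex polytope} if it is the set of integer solutions of finitely many
linear inequalities. Each $[T]$ is a convex polytope, and each convex
polytope is convex.

A tableau $Y$ is a \emph{key} if $Y_1\supseteq Y_2\supseteq\cdots$. The key
$Y_\lambda(\pi)$ has $B_h$ in each column of length $q_h$. The map
$\pi\mapsto Y_\lambda(\pi)$ is a bijection from $\lambda$-permutations to
keys. The \emph{row end list} $\Omega(T)$ has $i^{th}$ entry
$T_{\lambda_i}(i)$, or $i$ if row $i$ is empty. It is upper and
$\lambda$-increasing. The \emph{rank tuple} of $\pi$ is
$\Psi(\pi):=\Omega(Y_\lambda(\pi))$. Its $h^{th}$ cohort consists of the
$q_h-q_{h-1}$ largest elements of $B_h$.

For an upper tuple $\beta$, the \emph{row bound set} $\cS(\beta)$ consists of
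the tableaux with $T_j(i)\leq\beta_i$ in every box, that is, with
$\Omega(T)\leq\beta$. A \emph{flag bound set} is a set $\cS(\varphi)$ with
$\varphi$ an upper flag. The set $\cS(\beta)$ contains $T^0$, is closed
downward in $\cT$, and is closed under boxwise maximum. So it has a largest
element $Q_\lambda(\beta)$, and $\cS(\beta)=[Q_\lambda(\beta)]$.

\section{Scanning, Demazure tableaux}

Proctor and Willis define Demazure tableaux by the scanning method of
\cite{Wi2}. We recall it and verify the few properties that we need.

Let $T\in\cT$. Column $j$ of its \emph{scanning tableau} $S=S(T)$ is computed
as follows. Take a fresh copy of $T$ and discard the columns west of column
$j$. Then make one \emph{pass} for each $i=\zeta_j,\dots,2,1$. In pass $i$,
read the bottom values of the remaining nonempty columns from west to east.
Select the first, which is $T_j(i)$, and select each later one that is at
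least as large as the previous selection. Record the last selection as
$S_j(i)$, and delete the selected boxes. (By Theorem 4.5 of \cite{Wi2},
$S(T)$ is the right key of $T$. We will not use this.)

\begin{lem}\label{scan}
Let $T\in\cT$ and $S:=S(T)$.

\noindent(i) We have $T\leq S$, with equality when $T$ is a key.

\noindent(ii) The columns of $S$ strictly increase, and $S_j(i)$ occurs in
one of the first $i$ rows of $T$.

\noindent(iii) If $S$ and $T$ agree in column $j<\lambda_1$, then
$T_{j+1}\subseteq T_j$.
\end{lem}

\begin{proof}
Fix $j$. Suppose two adjacent remaining columns have equal length and a pass
selects the bottom of the western one. Since rows weakly increase, it also
selects the bottom of the eastern one. So the remaining column lengths always
weakly decrease. Hence only the first $i$ rows remain at the start of pass
$i$, and nothing remains after the last pass.

Every copy of the largest remaining value lies at the bottom of a column and
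is selected by the next pass. So $S_j(i)$ is the largest value present at the
start of pass $i$, and no copy of it survives that pass. This proves (ii) and
$T\leq S$. If the remaining columns are nested, a pass starts at the largest
value and deletes just the copies of it, which leaves the columns nested. So
$S=T$ for a key. In (iii), each pass ends with the value it started with, so
it selects only copies of a value in $T_j$. Every box of column $j+1$ is
selected by some pass.
\end{proof}

The \emph{Demazure set} of a $\lambda$-permutation $\pi$ is
$\cD(\pi):=\{T\in\cT:S(T)\leq Y_\lambda(\pi)\}$. Part (i) gives:

\begin{cor}\label{basic}
The set $\cD(\pi)$ lies in $[Y_\lambda(\pi)]$ and contains every key in that
ideal. In particular its maximum is $Y_\lambda(\pi)$, so it determines $\pi$.
\end{cor}

\section{Seamless tableaux and 312-avoidance}

A tableau $Y$ is \emph{seamless} if
\[
[Y_j(i),Y_{j+1}(i)]\subseteq Y_j
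\quad\text{whenever $(j,i)$ and $(j+1,i)$ are boxes of $\lambda$.}
\]
The right endpoints of these intervals show that a seamless tableau is a key.

\begin{lem}\label{seam}
A $\lambda$-permutation $\pi$ is $\lambda$-312-avoiding if and only if
$Y:=Y_\lambda(\pi)$ is seamless.
\end{lem}

\begin{proof}
The pairs $(B_{h+1},B_h)$ with $h\in[r-1]$ are exactly the pairs
$(Y_j,Y_{j+1})$ of distinct adjacent columns with $Y_j\neq[n]$. So
\eqref{pattern} occurs exactly when, for some $j<\lambda_1$ and some
$c\in[n]\setminus Y_j$, the set $Y_j\setminus Y_{j+1}$ has an element less
than $c$ and $Y_{j+1}$ has an element greater than $c$. Let $k$ and $k'$
count the elements less than $c$ in $Y_j$ and in $Y_{j+1}$. The two
conditions say that $k'<k$ and $k'<\zeta_{j+1}$. Equivalently, some row
$i\leq\zeta_{j+1}$ has $k'<i\leq k$. These last inequalities say that
$Y_j(i)<c<Y_{j+1}(i)$.
\end{proof}

\section{Sufficiency of 312-avoidance}

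We place the Demazure set between a flag bound set and itself.

\begin{thm}\label{suff}
Let $\pi$ be $\lambda$-312-avoiding, and let $\varphi$ be the upper flag
$\Phi(\Psi(\pi))$. Then $\cD(\pi)=[Y_\lambda(\pi)]=\cS(\varphi)$.
\end{thm}

\begin{proof}
The key $Y:=Y_\lambda(\pi)$ is seamless. We first show that
\begin{equation}\label{run}
[Y_j(i),\varphi_i]\subseteq Y_j\quad\text{for every box }(j,i).
\end{equation}
By definition, $\varphi_i$ is the last value in some row $e\leq i$ of $Y$.
Walk along row $e$ from column $j$ to its end. Each step spans an interval
$[Y_l(e),Y_{l+1}(e)]\subseteq Y_l\subseteq Y_j$. So
$[Y_j(e),\varphi_i]\subseteq Y_j$, and \eqref{run} follows from
$Y_j(e)\leq Y_j(i)$.

Corollary \ref{basic} and $\Omega(Y)\leq\varphi$ give
$\cD(\pi)\subseteq[Y]\subseteq\cS(\varphi)$. Now let $T\in\cS(\varphi)$ and
$S:=S(T)$. Since $\varphi$ is a flag, Lemma \ref{scan}(ii) gives
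$S_j(i)\leq\varphi_i$. We prove $S_j(i)\leq Y_j(i)$ by induction from the
bottom of column $j$ upward. If $Y_j(i)=\varphi_i$, we are done. Otherwise
\eqref{run} shows that the box $(j,i+1)$ exists and holds $Y_j(i)+1$, and
then
\[
S_j(i)<S_j(i+1)\leq Y_j(i+1)=Y_j(i)+1.
\]
So $S\leq Y$, which means $T\in\cD(\pi)$.
\end{proof}

\section{Necessity of 312-avoidance}

Each pair of adjacent boxes in a row of the key yields a line segment on
which to test convexity.

\begin{thm}\label{nec}
Let $\pi$ be a $\lambda$-permutation. If $\cD(\pi)$ is convex, then $\pi$ is
$\lambda$-312-avoiding.
\end{thm}

\begin{proof}
Set $Y:=Y_\lambda(\pi)$ and fix boxes $(j,i)$ and $(j+1,i)$. For
$t\in[Y_j(i),Y_{j+1}(i)]$, let $U^t$ agree with $Y$ in the first $j$ columns.
East of column $j$, fill all of row $e$ with the single value
\[
v_e:=\begin{cases}
Y_j(e)&\text{if }e<i,\\
t&\text{if }e=i,\\
Y_{j+1}(e)&\text{if }i<e\leq\zeta_{j+1}.
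\end{cases}
\]
The $v_e$ strictly increase, and $Y_j(e)\leq v_e\leq Y_{j+1}(e)$. So $U^t$ is
a tableau and $U^t\leq Y$. Its columns east of column $j$ are initial
segments of $v_1,v_2,\dots$, and $v_e\in Y_j$ for $e\neq i$. So $U^t$ is a
key whenever $t\in Y_j$. This covers both extreme values of $t$, and those
two keys lie in $\cD(\pi)$ by Corollary \ref{basic}.

Every $U^t$ lies on the segment joining these keys. By convexity
$U^t\in\cD(\pi)$, and so $U^t\leq S(U^t)\leq Y$. Since $U^t$ and $Y$ agree in
column $j$, so do $U^t$ and $S(U^t)$. Lemma \ref{scan}(iii) now gives
$t\in Y_j$. Thus $Y$ is seamless, and Lemma \ref{seam} applies.
\end{proof}

For example, take $\lambda=(3,3,2,1,1,0)$, $\pi=(4,6;2;1,5;3)$, and
$(j,i)=(1,2)$. Then
\[
Y=\begin{matrix}1&2&4\\2&4&6\\4&6\\5\\6\end{matrix}
\qquad\text{and}\qquad
U^t=\begin{matrix}1&1&1\\2&t&t\\4&6\\5\\6\end{matrix}
\]
The keys $U^2$ and $U^4$ lie in $\cD(\pi)$. Their midpoint $U^3$ does not,
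because $3\notin Y_1$.

Theorems \ref{suff} and \ref{nec} together give the convexity criterion:

\begin{cor}\label{convex}
The following are equivalent for a $\lambda$-permutation $\pi$:
(a) $\pi$ is $\lambda$-312-avoiding;
(b) $\cD(\pi)=[Y_\lambda(\pi)]$;
(c) $\cD(\pi)$ is a convex polytope;
(d) $\cD(\pi)$ is convex.
\end{cor}

\section{Row bound sets that are Demazure sets}

We first identify the coinciding sets, and then we label them.

\begin{prop}\label{flag}
The flag bound sets are exactly the sets $\cD(\pi)$ for which $\pi$ is
$\lambda$-312-avoiding.
\end{prop}

\begin{proof}
By Theorem \ref{suff} and Lemma \ref{seam}, it suffices to show that
$Q:=Q_\lambda(\varphi)$ is seamless for every upper flag $\varphi$. If not,
let $c$ be the least element of some $[Q_j(i),Q_{j+1}(i)]$ that is missing
from $Q_j$. Then $c-1=Q_j(e)$ for some $e\geq i$. Raise this value to $c$.
The column still strictly increases. If the box $(j+1,e)$ exists, its value
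is at least $Q_{j+1}(i)\geq c$. Also
$c\leq Q_{j+1}(i)\leq\varphi_i\leq\varphi_e$. So the new filling lies in
$\cS(\varphi)$, contradicting the maximality of $Q$.
\end{proof}

The \emph{core} $\Delta(\beta)=\delta$ of an upper tuple $\beta$ is the
largest $\lambda$-increasing tuple weakly below $\beta$. It is computed from
right to left by
\begin{equation}\label{core}
\delta_i=\beta_i\ \text{ if $i$ ends a carrel},\qquad
\delta_i=\min\{\beta_i,\ \delta_{i+1}-1\}\ \text{ otherwise},
\end{equation}
which also shows that it is upper. (The critical indices used to define
$\Delta$ in \cite{PW2} are the carrel ends and the other $i$ with
$\beta_i<\delta_{i+1}-1$.) A $\lambda$-increasing upper tuple $\gamma$ is
\emph{gapless} if its $(h+1)^{st}$ cohort contains
$[\gamma_{q_h+1},\gamma_{q_h}]$ for each $h\in[r]$. Equivalently, for
$h\in[r]$ and $i\in(q_h,q_{h+1}]$:
\begin{equation}\label{gap}
\gamma_i<\gamma_{q_h}\quad\Longrightarrow\quad
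i<q_{h+1}\ \text{ and }\ \gamma_i=\gamma_{i+1}-1.
\end{equation}

\begin{lem}\label{label}
Let $\beta$ and $\beta'$ be upper tuples.

\noindent(i) We have $\Omega(Q_\lambda(\beta))=\Delta(\beta)$. Moreover,
$\cS(\beta)=\cS(\beta')$ if and only if $\Delta(\beta)=\Delta(\beta')$.

\noindent(ii) The core of an upper flag is gapless. Each gapless $\gamma$ is
the core of the upper flag $\Phi(\gamma)$.
\end{lem}

\begin{proof}
(i) Set $\delta:=\Delta(\beta)$. Row end lists are $\lambda$-increasing, so
$\cS(\beta)=\cS(\delta)$. Putting $\delta_i$ in the last box of row $i$ and
$i$ in its other boxes produces a tableau with row end list $\delta$. (Any
empty rows form the last carrel, where $\delta_i=i$.) Hence
$\Omega(Q_\lambda(\beta))=\delta$. So $\delta$ and $\cS(\beta)$ determine
each other.

(ii) Let $\gamma:=\Delta(\varphi)$ for an upper flag $\varphi$. The
hypothesis of \eqref{gap} gives $\gamma_i<\varphi_{q_h}\leq\varphi_i$, and
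then \eqref{core} gives its conclusion. Conversely, let $\gamma$ be gapless
and set $\varphi:=\Phi(\gamma)$. By \eqref{gap} we have
$\gamma_{q_1}\leq\gamma_{q_2}\leq\cdots$. So $\varphi_i=\gamma_i$ on the
first carrel, and $\varphi_i=\max\{\gamma_{q_h},\gamma_i\}$ on
$(q_h,q_{h+1}]$ for $h\in[r]$. Thus for each $i$, either
$\gamma_i=\varphi_i$ or the conclusion of \eqref{gap} holds. Since $\gamma$
is $\lambda$-increasing and $\gamma\leq\varphi$, it satisfies the recursion
\eqref{core} for $\Delta(\varphi)$.
\end{proof}

\begin{thm}\label{sets}
Let $\beta$ be an upper tuple and let $\pi$ be a $\lambda$-permutation.

\noindent(i) We have $\cS(\beta)=\cD(\pi)$ if and only if $\pi$ is
$\lambda$-312-avoiding and $\Delta(\beta)=\Psi(\pi)$. In that case
$Q_\lambda(\beta)=Y_\lambda(\pi)$, and so $\beta$ determines $\pi$.

\noindent(ii) The following are equivalent: $\cS(\beta)$ is a Demazure set;
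$\cS(\beta)$ is a flag bound set; $\Delta(\beta)$ is gapless.

\noindent(iii) The map $\Psi$ is a bijection from the
$\lambda$-312-avoiding $\lambda$-permutations to the gapless tuples. Let
$\Pi$ be its inverse. As $\gamma$ runs through the gapless tuples,
\[
\cS(\gamma)=\cS(\Phi(\gamma))=\cD(\Pi(\gamma))
\]
runs through the flag bound sets without repetition.
\end{thm}

\begin{proof}
(i) Suppose $\cS(\beta)=\cD(\pi)$. This set is a principal ideal, so $\pi$ is
$\lambda$-312-avoiding by Theorem \ref{nec}. Comparing maxima gives
$Q_\lambda(\beta)=Y_\lambda(\pi)$, and applying $\Omega$ gives
$\Delta(\beta)=\Psi(\pi)$. Conversely, if $\pi$ is $\lambda$-312-avoiding,
then $\cD(\pi)=\cS(\varphi)$ for some upper flag $\varphi$. We have just seen
that this forces $\Delta(\varphi)=\Psi(\pi)$. So $\Delta(\beta)=\Psi(\pi)$
implies $\cS(\beta)=\cS(\varphi)$ by Lemma \ref{label}(i).

(ii) The first two conditions are equivalent by (i) and Proposition
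\ref{flag}. The last two are equivalent by Lemma \ref{label}.

(iii) By Lemma \ref{label}, the map
$\gamma\mapsto\cS(\gamma)=\cS(\Phi(\gamma))$ is a bijection from the gapless
tuples to the flag bound sets. By Proposition \ref{flag} and Corollary
\ref{basic}, the map $\pi\mapsto\cD(\pi)$ is a bijection from the
$\lambda$-312-avoiding $\lambda$-permutations to the same collection. By (i),
$\gamma$ and $\pi$ have the same image exactly when $\gamma=\Psi(\pi)$.
\end{proof}

One can read off $\pi=\Pi(\gamma)$ one cohort at a time. The first cohorts of
$\pi$ and $\gamma$ agree. For $h\in[r]$, set $m:=\gamma_{q_h}=\max B_h$. The
elements of $B_{h+1}$ that exceed $m$ lie outside $B_h$, so there are at most
$q_{h+1}-q_h$ of them. They are therefore the entries exceeding $m$ in the
$(h+1)^{st}$ cohort of $\gamma$. Since \eqref{pattern} does not occur with
$a=m$, the rest of $B_{h+1}\setminus B_h$ consists of the largest elements of
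$[m]\setminus B_h$. This recovers the description of $\Pi$ in Section 3 of
\cite{PW2}. Likewise, the formula for $\Phi(\gamma)$ in the proof of Lemma
\ref{label}(ii) is their floor flag of $\gamma$.

\section{Row bound sums that are Demazure polynomials}

Passing from sets to polynomials creates no further coincidences.

The \emph{content} $\Theta(T)=(\theta_1,\dots,\theta_n)$ records how often
each value occurs in $T$. Summing $x^{\Theta(T)}$ over $\cS(\beta)$ gives the
\emph{row bound sum} $s_\lambda(\beta;x)$, which is a \emph{flagged Schur
function} when $\beta$ is a flag. Summing over $\cD(\pi)$ gives the
\emph{Demazure polynomial} $d_\lambda(\pi;x)$.

\begin{thm}\label{polys}
Let $\lambda$ and $\lambda'$ be partitions with at most $n$ parts, let
$\beta$ be an upper tuple, and let $\pi$ be a $\lambda'$-permutation. Then
$s_\lambda(\beta;x)=d_{\lambda'}(\pi;x)$ if and only if $\lambda=\lambda'$
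and $\cS(\beta)=\cD(\pi)$. In that case $\pi$ is $\lambda$-312-avoiding,
$Q_\lambda(\beta)=Y_\lambda(\pi)$, the tuple $\Delta(\beta)=\Psi(\pi)$ is
gapless, and $\cS(\beta)$ is the flag bound set $\cS(\Phi(\Delta(\beta)))$.
\end{thm}

\begin{proof}
Suppose the polynomials are equal. The key $T^0$ lies in every row bound set
and every Demazure set of its shape. Its content is that shape. This content
is lexicographically largest, since the values in $[i]$ can occupy only the
first $i$ rows of a tableau. Comparing leading monomials gives
$\lambda=\lambda'$.

Some $U\in\cS(\beta)$ must have the same content $\theta$ as
$Y:=Y_\lambda(\pi)$. In the first $j$ columns, a value $v$ occurs at most
$\min\{j,\theta_v\}$ times in $U$, and exactly that many times in the key
$Y$. The totals over $v$ agree, so equality holds for $U$ for all $v$ and
$j$. Hence $U=Y$, and so $\cD(\pi)\subseteq[Y]\subseteq\cS(\beta)$. Setting
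every $x_i=1$ shows that the outer two sets have the same size, so they are
equal. The converse is immediate, and the last sentence follows from Theorem
\ref{sets}.
\end{proof}

\section{Comparison with earlier proofs}

Theorems \ref{suff}, \ref{nec}, \ref{sets}, and \ref{polys} contain Theorems
10.3, 11.1, 13.1, and 14.3 of \cite{PW2}, respectively. That manuscript was
later published in two parts, \cite{PW3} and \cite{PW4}. The convexity
criterion for the staircase shape goes back to Willis's thesis \cite{Wi1}. We
know of no proof of the criterion outside these works.

In \cite{PW2}, sufficiency is reached by converting permutations to rightmost
clump deleting chains and then to gapless keys. It continues with an analysis
of the first box at which scanning fails, and it ends by applying the
description of Demazure tableaux in Theorem 5.1 of \cite{PW1}. Lemma
\ref{seam} and the column induction in Theorem \ref{suff} replace these
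steps, and they produce the flag at the same time. The seamless tableaux are
the same objects as the gapless keys. Only the description by rows is new.

The idea of testing convexity on a segment between two keys is taken from
\cite{PW2}. There the keys are built from a 312 pattern singled out by
successive extremal choices. Four prohibitions are derived, two swaps are
made, and the scanning paths of an intermediate tableau are followed. Making
the rows constant east of column $j$ removes the need for all of this, since
any two adjacent boxes in a row will then serve.

Cores, rank tuples, and gapless tuples are due to Proctor and Willis. Here
they serve as labels, and critical lists, equivalence class intervals, and
row end max tableaux are not needed. The tableau $Q_\lambda(\varphi)$ comes
from Theorem 23 of \cite{RS}. That theorem and Theorem 14.1 of \cite{PS} are
the polynomial forerunners of Proposition \ref{flag}. Our proof of Theorem
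\ref{polys} shortens the one in \cite{PW2}, which also uses the leading
monomial and the fact that a key is the only tableau with its shape and
content. Lemma \ref{scan} collects known properties of scanning from
\cite{Wi2} and \cite{PW1}. Flagged tableaux, including skew ones, have also
been related to Demazure crystals by crystal methods; see \cite{KRSV} and
\cite{PaW}.

We do not revisit the supplementary parts of \cite{PW2}, such as those on
lifts of permutations and on Gessel--Viennot determinants.

\section{Counting with parabolic Catalan numbers}

Part (iii) below is the statement in the title of \cite{PW2}.

\begin{cor}\label{count}
For the shape $\lambda$, the number $C_n^R$ counts each of the following:

\noindent(i) the seamless tableaux, and the convex Demazure sets;

\noindent(ii) the gapless tuples, and the flag bound sets;

\noindent(iii) the flagged Schur functions that are distinct as polynomials;

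\noindent(iv) the polynomials that are both row bound sums and Demazure
polynomials.
\end{cor}

\begin{proof}
Part (i) follows from Lemma \ref{seam} and Corollaries \ref{basic} and
\ref{convex}. Part (ii) follows from Theorem \ref{sets}(iii). For (iii),
suppose $s_\lambda(\varphi';x)=s_\lambda(\varphi;x)$ for upper flags
$\varphi$ and $\varphi'$. Proposition \ref{flag} gives
$\cS(\varphi)=\cD(\pi)$ for some $\pi$, and then Theorem \ref{polys} gives
$\cS(\varphi')=\cD(\pi)$. So distinct flag bound sets have distinct sums. By
the same two results, the polynomials in (iv) are those in (iii).
\end{proof}

\end{document}
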